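\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Relaxation of the relativistic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schay--Dudley diffusion in a static electromagnetic field, with the drag which makes a prescribed function $F$ of the energy $H$ stationary. We prove that every initial distribution converges to $F(H)$ whenever this function is smooth, positive and normalizable. For the Tsallis distribution in a potential growing as $|x|^{s}$, $s>1$, we determine the exact behaviour at large time. The phase space density is the equilibrium multiplied by an incomplete gamma function of $H/t$, up to an error of lower order than its distance from the equilibrium. This distance decays as a power of time, and we obtain both the exponent and the constant. No symmetry of the potential and no ergodicity of the Hamiltonian motion are required. For equilibria with tails of the type $\exp(-H^{\gamma})$, $0<\gamma\le1$, we find the sharp stretched exponential rate. The convergence is exponential if and only if $\gamma\ge\max(1/2,1/s)$.
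\end{abstract}
\maketitle

\section{Introduction}

The diffusion which keeps the momentum of a relativistic particle on the mass shell goes back to Schay \cite{schay} and Dudley \cite{dudley} (see \cite{dh} for a review). It has no normalizable equilibrium unless a drag is added. Haba \cite{haba} found the drag which makes an arbitrary function $F$ of the energy $H$ stationary in a static electric field. He also argued that the Tsallis distribution \cite{tsallis}, unlike the J\"uttner one, is compatible with a diffusion approximation to the master equation. The convergence to these equilibria is stated in eq.(76) of \cite{haba} without a proof, and no rate is obtained there.

Later rigorous work concerns mainly the J\"uttner distribution. Exponential convergence is known for the momentum process \cite{angst,ac}, on a torus \cite{calogero} and in a confining potential \cite{at}. Interacting particles are treated in \cite{dnt}. For kinetic equations with slowly decaying equilibria there are algebraic upper bounds \cite{bdz,bsww}. They concern equilibria which factorize into functions of position and momentum, and $F(H)$ does so only for exponential $F$. Lyapunov functions give upper \cite{dfg} and lower \cite{hairer,bm} bounds for general Markov processes, but not the leading constant. The closest prediction of a finer kind is due to Kessler and Barkai \cite{kb}. By matched asymptotics they found an incomplete gamma function cut-off for an overdamped particle in a one-dimensional logarithmic potential.

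In this paper we obtain three results. First, the convergence holds for every smooth, positive and normalizable $F(H)$, in any smooth static field (sec.\ref{s:conv}). Second, for power-law equilibria in superlinear potentials we determine the leading correction to the equilibrium on the whole phase space (secs.\ref{s:virial}--\ref{s:tsallis}). This is our main result, eqs.(\ref{profile})--(\ref{main}). It rests on the virial identity, which closes the equation for the energy, and on time reversal, which expresses the density by the time of return from high energy. Third, we find the sharp rates for the tails lying between those of Tsallis and J\"uttner (sec.\ref{s:between}).

\section{The diffusion in the laboratory time}

We use units in which $m=c=1$ and $\kappa^{2}/2=1$, where $\kappa^{2}$ is the diffusion constant of \cite{haba}. Below, $c$ and $C$ denote positive constants which may change from line to line. Let $z=(x,p)\in\mathbb R^{2n}$ (physically $n=3$) and
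\begin{equation}
p_0=\sqrt{1+|p|^2},\qquad v=\frac{p}{p_0},\qquad k=p\cdot v=p_0-\frac1{p_0},\qquad D=\frac{I+p\otimes p}{p_0}.
\end{equation}
The field is described by a smooth potential energy $U(x)$ and a smooth antisymmetric matrix $B(x)$, so that the Lorentz force is $Bv-\nabla U$. The energy is $H=p_0+U$. We fix a smooth function $F>0$, put $f=\ln F$, and assume throughout that
\begin{equation}\label{nu}
d\nu=F(H)\,dx\,dp
\end{equation}
is a probability measure.

The Laplace--Beltrami operator on the mass shell is $p_0\nabla_p\cdot D\nabla_p$. The drag in eq.(99) of \cite{haba} is $p_0f'(H)\,p\cdot\nabla_p$. Passing from the proper time to the laboratory time $t$ divides the generator by $p_0$. Since $Dv=p$ and $\nabla_p\cdot D=nv$, we obtain $L=Y+S$ with
\begin{align}
Y&=v\cdot\nabla_x+(Bv-\nabla U)\cdot\nabla_p,\\
S&=F(H)^{-1}\nabla_p\cdot F(H)D\nabla_p=D_{ij}\partial_{p_i}\partial_{p_j}+\big(nv+f'(H)p\big)\cdot\nabla_p .
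\end{align}
The process $Z_t=(x_t,p_t)$ solves the Ito equations
\begin{equation}
dx=v\,dt,\qquad dp=\big(Bv-\nabla U+nv+f'(H)p\big)dt+\sqrt{2D}\,db,
\end{equation}
where $b$ is the Brownian motion. We denote its semigroup by $P_t$, and its law at time $t$ by $\mu P_t$ if the initial law is $\mu$. Distances are measured in total variation, $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$.

Let ${\cal D}(\phi,\psi)=\nabla_p\phi\cdot D\nabla_p\psi$ and ${\cal D}(\phi)={\cal D}(\phi,\phi)$. Then $L(\phi\psi)=\phi L\psi+\psi L\phi+2{\cal D}(\phi,\psi)$. The vector field $Y$ is divergence free and $YH=0$. Hence, on test functions in $L^2(\nu)$, $Y$ is antisymmetric and $\int\phi S\psi\,d\nu=-\int{\cal D}(\phi,\psi)\,d\nu$. The formal adjoint $L^*=-Y+S$ generates the dual process, with the semigroup $P_t^*$. The reflection $p\to-p$ turns $L^*$ into $L$ with $B$ replaced by $-B$. All our assumptions are invariant under this change, so all our estimates hold for the dual process too.

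For a function of the energy and for the virial $W=x\cdot p$ a direct calculation gives
\begin{align}
L\phi(H)&=k(\phi''+f'\phi')+n\phi',\label{LH}\\
LW&=k-x\cdot\nabla U+x\cdot Bv+n\,x\cdot v+f'W,\label{LW}\\
{\cal D}(H)&=k,\qquad{\cal D}(H,W)=W,\qquad{\cal D}(W)=\frac{|x|^2+W^2}{p_0}\le|x|^2p_0.\label{DD}
\end{align}

\section{Convergence to the equilibrium}\label{s:conv}

We show the following, with no assumption beyond the normalization (\ref{nu}). \emph{The process does not explode, $\nu$ is its only invariant probability measure, and for every initial law $\mu$}
\begin{equation}\label{conv}
\lim_{t\to\infty}\|\mu P_t-\nu\|=0 .
\end{equation}
The argument adapts the cut-off method of \cite{hn} and the control method of \cite{msh}.

The noise spans all directions of $p$, and the matrix $\partial v/\partial p=(I-v\otimes v)/p_0$ is invertible. So the noise fields and their commutators with the drift span $\mathbb R^{2n}$. By H\"ormander's theorem \cite{hor,ik}, the process (killed at a possible explosion) has a transition density $\rho_t(z,z')$ which is smooth for $t>0$ and solves the Kolmogorov equations. For $\lambda>0$ and bounded smooth $g$, the resolvent $w=R_\lambda g=\int_0^\infty e^{-\lambda t}P_tg\,dt$ is a bounded smooth solution of $(\lambda-L)w=g$.

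Take a smooth $0\le\chi\le1$ of compact support, equal to $1$ near the origin, and let $\chi_j=\chi(x/j)\chi(p/a_j)$. If $a_j$ grows fast enough, then $|Y\chi_j|+{\cal D}(\chi_j)\to0$ uniformly, because $|v|<1$ and $D\le p_0I$. For any bounded smooth solution of $(\lambda-L)w=g$, multiplication by $\chi_j^2w$ and integration give
\begin{equation}
\int\big(\lambda\chi_j^2w^2+{\cal D}(\chi_jw)\big)d\nu=\int\chi_j^2wg\,d\nu+\int w^2\big({\cal D}(\chi_j)-\chi_jY\chi_j\big)d\nu .
\end{equation}
Letting $j\to\infty$ we find that $\int{\cal D}(w)d\nu<\infty$, and that $w=0$ if $g=0$. The function $w=1-\lambda R_\lambda1$ solves the homogeneous equation. Hence it vanishes, and there is no explosion.

Next, let $w=R_\lambda g$ and $w^*=R_\lambda^*g^*$. Then $wg^*-w^*g=w^*Lw-wL^*w^*$, and
\begin{equation}
\int\chi_j(wg^*-w^*g)\,d\nu=\int\big(w{\cal D}(\chi_j,w^*)-w^*{\cal D}(\chi_j,w)-ww^*Y\chi_j\big)d\nu\to0
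\end{equation}
by the Schwarz inequality. Inverting the Laplace transform we obtain
\begin{equation}\label{dual}
\int g^*P_tg\,d\nu=\int g\,P_t^*g^*\,d\nu .
\end{equation}
For $g^*=1$ this is the invariance of $\nu$.

Now choose open balls $O_1,O_2$ such that $\rho_1\ge c$ on $O_1\times O_2$. Let $(x_1,p_1)$ be the centre of $O_1$. For $z=(x,p)$ and $t>|x-x_1|$ there is a smooth curve of speed less than $1$ which joins $x$ to $x_1$ in time $t$ and has the initial and final velocities $v(p)$ and $v(p_1)$. Since $D$ is invertible, this curve and its momentum solve the control system associated with $L$. The support theorem \cite{sv}, applied in a bounded neighbourhood of the path, gives $P_t(z,O_1)>0$. This probability is lower semicontinuous in $z$, so it has a positive minimum on compact sets. Let $\pi$ be the normalized Lebesgue measure on $O_2$. It follows that for each compact $K$ and each sufficiently large $t$ there is $\epsilon\in(0,1)$ such that
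\begin{equation}\label{minor}
\delta_zP_t\ge\epsilon\,\pi\qquad\hbox{for all }z\in K .
\end{equation}

In particular, the chain $Z_0,Z_1,Z_2,\dots$ is $\pi$-irreducible and aperiodic. Such a chain converges in total variation to its invariant probability $\nu$ from $\nu$-almost every point (Theorem 4 of \cite{rr}). The measure $\mu P_1$ is absolutely continuous with respect to $\nu$, and $\|\mu P_t-\nu\|$ does not increase with $t$. This proves eq.(\ref{conv}), and the uniqueness of $\nu$ follows.

\section{The virial identity at high energy}\label{s:virial}

In this and the next two sections we assume that $U\ge0$ and that, as $|x|\to\infty$,
\begin{equation}\label{AU}
U\to\infty,\qquad\frac{x\cdot\nabla U}{U}\to s>1,\qquad\frac{|x|\,|B|}{U}\to0 .
\end{equation}
Examples are a constant magnetic field and any nonnegative polynomial $U$ whose leading homogeneous part is positive definite. On the equilibrium we assume
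\begin{equation}\label{AF}
\lim_{h\to\infty}hf'(h)=-\ell,\qquad\alpha\equiv\ell-n-\frac ns>0 .
\end{equation}
The Tsallis distribution $F\propto(1+(q-1)\beta h)^{-1/(q-1)}$ has $\ell=1/(q-1)$. If $U$ is comparable to $|x|^s$ at infinity, then $\alpha>0$ is exactly the condition that this distribution be normalizable. We put
\begin{equation}
\sigma=\frac{s}{s+1},\qquad\bar\nu(h)=\nu(H>h),
\end{equation}
so that $n-\sigma\ell=-\sigma\alpha$. We also fix a number $r$ with
\begin{equation}\label{r}
\max(1,\alpha)<r<\alpha+1 .
\end{equation}

Integrating eq.(\ref{AU}) along rays we obtain $|x|=o(U)$ and $U(\lambda x)/U(x)\to\lambda^s$ for each $\lambda>0$. Consider the map $\Lambda(x,p)=(\lambda^{1/s}x,\lambda p)$, whose Jacobian is $\lambda^{n+n/s}$. As $H\to\infty$ we have $H\circ\Lambda/H\to\lambda$ and $F(H\circ\Lambda)/F(H)\to\lambda^{-\ell}$. So the set $\Lambda\{H>h\}$ has the measure $(\lambda^{-\alpha}+o(1))\bar\nu(h)$. For any $\eta>0$ and large $h$ it lies between the sets $\{H>(1\pm\eta)\lambda h\}$. Hence $\bar\nu$ is regularly varying,
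\begin{equation}\label{rv}
\bar\nu(\lambda h)/\bar\nu(h)\to\lambda^{-\alpha}\qquad(h\to\infty).
\end{equation}
Karamata's theorem \cite{bgt} then gives
\begin{equation}\label{kar}
\int\min\big(1,(H/h)^r\big)d\nu=\frac{r}{h^r}\int_0^hy^{r-1}\bar\nu(y)\,dy\sim\frac r{r-\alpha}\,\bar\nu(h).
\end{equation}

Equation (\ref{LH}) is not closed, because $k$ is not a function of $H$. We close it at high energy by a correction of the test function, a device used for oscillator chains in \cite{hm}. As $H\to\infty$ we have, uniformly on the energy surfaces,
\[
|x|=o(H),\quad W=o(H^2),\quad f'W=o(H),\quad x\cdot Bv=o(H),\quad x\cdot\nabla U=sU+o(H).
\]
Since $U=H-k-p_0^{-1}$, eq.(\ref{LW}) becomes
\begin{equation}\label{vir}
LW=(1+s)(k-\sigma H)+o(H).
\end{equation}
For a smooth function $\phi(h)$ define
\begin{equation}
\psi=-\frac{\phi''-\ell\phi'/h}{1+s},\qquad\hat\phi=\phi(H)+\psi(H)W,\qquad[\phi]_h=\sum_{j=1}^4h^j|\phi^{(j)}(h)| .
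\end{equation}
Then $h^2|\psi|+h^3|\psi'|+h^4|\psi''|\le C[\phi]_h$, so $\hat\phi-\phi(H)=o(1)[\phi]_H$. From eqs.(\ref{LH}), (\ref{DD}), (\ref{vir}) and $k\le H$ we obtain
\begin{align*}
L\phi(H)&=k(\phi''-\ell\phi'/H)+n\phi'+o(H^{-1})[\phi]_H,\\
\psi LW&=-(k-\sigma H)(\phi''-\ell\phi'/H)+o(H^{-1})[\phi]_H,\\
WL\psi(H)+2{\cal D}(\psi(H),W)&=o(H^2)\big(H|\psi''|+|\psi'|\big)=o(H^{-1})[\phi]_H .
\end{align*}
The sum of the left hand sides is $L\hat\phi$, and $k$ cancels on the right. Thus \emph{there is a positive decreasing function $e(h)\to0$, independent of $\phi$, such that}
\begin{equation}\label{avg}
|\hat\phi-\phi(H)|+H\,\big|L\hat\phi-\sigma(H\phi''-\alpha\phi')\big|\le e(H)\,[\phi]_H .
\end{equation}
The operator $\sigma(h\partial_h^2-\alpha\partial_h)$ generates a squared Bessel process. The estimate (\ref{avg}) holds pointwise, on regular and chaotic orbits alike.

\section{Return from high energy}\label{s:return}

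We draw two consequences from eq.(\ref{avg}). The first is that \emph{for all $z,z'$ and $t>0$}
\begin{equation}\label{two}
\|\delta_zP_t-\delta_{z'}P_t\|\le C\,\frac{H(z)^r+H(z')^r}{t^r}.
\end{equation}
We use a standard coupling (compare \cite{notes}). Take $\phi=h^r$ and $V=\hat\phi+\hbox{const}\ge1$. By eq.(\ref{avg}), $V\sim H^r$ and $LV\sim\sigma r(r-1-\alpha)H^{r-1}$, which is negative by eq.(\ref{r}). Hence
\begin{equation}\label{lyap}
LV\le b_0-c_0V^{1-1/r}
\end{equation}
with some $b_0,c_0>0$. Consider two independent copies of the process and let $\bar V=V(z)+V(z')$. There is a compact $K$ such that the drift of $\bar V$ is at most $-\frac12c_0\bar V^{1-1/r}$ outside $K\times K$. With $a=c_0/2r$, the function $\Xi=(\bar V^{1/r}+at)^r$ is increasing and concave in $\bar V$, and $\partial_t\Xi=\frac12c_0\bar V^{1-1/r}\partial_{\bar V}\Xi$. So $\Xi$ is a supermartingale until the entrance time $\tau_0$ into $K\times K$. This gives
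\begin{equation}\label{tau}
E[\tau_0^r]\le a^{-r}\bar V .
\end{equation}

Fix a time $t_0$ and $\epsilon$ for which eq.(\ref{minor}) holds on $K$. Starting from $K\times K$, we can couple the next pieces of the paths, of duration $t_0$, so that an event of probability $\epsilon$ makes their endpoints coincide. After such a success the copies move together. After a failure they move independently until they return to $K\times K$, and we try again. By eq.(\ref{lyap}), the mean of $\bar V$ at the end of an attempt, given a failure, is at most $2(\max_KV+b_0t_0)/(1-\epsilon)$. By eq.(\ref{tau}), the following return time has a bounded $r$-th moment. The probability of $j$ consecutive failures is $(1-\epsilon)^j$. Minkowski's inequality gives for the coupling time $\tau$
\[
E[\tau^r]^{1/r}\le a^{-1}\bar V^{1/r}+C\sum_{j\ge0}(1-\epsilon)^{j/r}\le C\bar V^{1/r}.
\]
The left hand side of eq.(\ref{two}) is at most $\Pr(\tau>t)\le t^{-r}E[\tau^r]$, which proves the claim.

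The second consequence concerns the time of descent. Let $\xi$ be a random variable with the gamma distribution of index $\alpha+1$, and
\begin{equation}\label{Q}
Q(y)=\Pr(\xi>y)=\frac1{\Gamma(1+\alpha)}\int_y^\infty u^\alpha e^{-u}du .
\end{equation}
Put $\zeta_t=t^{-1/2}+e(t^{1/2})^{1/2}$. Then $\zeta_t\to0$, $\zeta_tt\to\infty$ and $e(\zeta_tt)/\zeta_t\to0$. Let $T$ be the first time at which $H\le\zeta_tt$. \emph{If the initial points $z_t$ satisfy $H(z_t)/\sigma t\to y\in(0,\infty)$, then}
\begin{equation}\label{hit}
T/t\to y/\xi\quad\hbox{\emph{in distribution.}}
\end{equation}
The limit is the classical law of the time at which the squared Bessel process hits zero.

For the proof fix $\lambda>0$ and let $\Phi(y)=E[e^{-\lambda y/\xi}]$. Integrating $\partial_u(u^\alpha e^{-u-\lambda y/u})$ over $u>0$ we find $y\Phi''-\alpha\Phi'=\lambda\Phi$. Moreover, $y^j|\Phi^{(j)}(y)|=E[(\lambda y/\xi)^je^{-\lambda y/\xi}]$ is bounded. So $\phi(h)=\Phi(h/\sigma t)$ satisfies $\sigma(h\phi''-\alpha\phi')=\lambda\phi/t$ and $[\phi]_h\le C$. In the region $H\ge\zeta_tt$, eq.(\ref{avg}) gives
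\[
|\hat\phi-\phi(H)|\le Ce(\zeta_tt),\qquad\Big|\Big(L-\frac\lambda t\Big)\hat\phi\Big|\le\frac{Ce(\zeta_tt)}{t}\Big(\frac1{\zeta_t}+\lambda\Big).
\]
We apply the Ito formula to the bounded process $e^{-\lambda t'/t}\hat\phi(Z_{t'})$ for $0\le t'\le T$. The result is
\begin{equation}
\big|\Phi(\zeta_t/\sigma)E[e^{-\lambda T/t}]-\Phi(H(z_t)/\sigma t)\big|\le Ce(\zeta_tt)\Big(1+\frac1{\lambda\zeta_t}\Big)\to0 .
\end{equation}
As $\Phi(0)=1$, the Laplace transform of $T/t$ converges to that of $y/\xi$. This proves eq.(\ref{hit}).

\section{Relaxation to the Tsallis distribution}\label{s:tsallis}

We can now state the main result. Define
\begin{equation}
d\nu_t=\frac1{N_t}\,Q\Big(\frac H{\sigma t}\Big)F(H)\,dx\,dp,\qquad\varepsilon_t=\frac{\nu(H>\sigma t)}{\Gamma(1+\alpha)},
\end{equation}
where $N_t$ normalizes $\nu_t$. \emph{Assume eqs.(\ref{AU}) and (\ref{AF}). Let $\mu$ be any initial law with $\mu(H>h)=o(\bar\nu(h))$, for example a point mass. Then, as $t\to\infty$,}
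\begin{align}
\|\mu P_t-\nu_t\|&=o(\varepsilon_t),\label{profile}\\
\|\mu P_t-\nu\|&=(1+o(1))\,\varepsilon_t .\label{main}
\end{align}
The example $\mu=\nu$ shows that $o$ cannot be replaced by $O$ in the condition on $\mu$.

We write $Q_t=Q(H/\sigma t)$ and begin with the normalization. By eq.(\ref{Q}), $1-N_t=E[\bar\nu(\sigma t\xi)]$. By eq.(\ref{kar}), $\bar\nu(\sigma t\xi)/\bar\nu(\sigma t)\le C\max(1,\xi^{-r})$, which is integrable because $r<\alpha+1$. Since $E[\xi^{-\alpha}]=1/\Gamma(1+\alpha)$, dominated convergence and eq.(\ref{rv}) give
\begin{equation}\label{N}
1-N_t\sim\varepsilon_t .
\end{equation}

Consider first the initial law $g\,d\nu$, where $g\ge0$ is smooth, has compact support and $\int g\,d\nu=1$. By eq.(\ref{dual}) the law at time $t$ is $u_t\,d\nu$, with
\begin{equation}
u_t=P_t^*g,\qquad0\le u_t\le\max g .
\end{equation}
Fix a point $z_0$ and let $m_t=u_t(z_0)$. Equations (\ref{conv}) and (\ref{two}) for the dual process give
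\begin{equation}\label{low}
m_t\to1,\qquad|u_t(z)-m_t|\le C\,\big(H(z)/t\big)^r .
\end{equation}

Suppose that $H(z_t)/\sigma t\to y\in(0,\infty)$, and let $T$ be the descent time of the dual process started at $z_t$. For large $t$ the support of $g$ lies in $\{H<\zeta_tt\}$. The strong Markov property therefore gives
\begin{equation}
u_t(z_t)=E^*\big[u_{t-T}(Z_T);\,T\le t\big].
\end{equation}
Fix $0<\eta<1$. On the event $T\le(1-\eta)t$, eq.(\ref{low}) shows that
\[
|u_{t-T}(Z_T)-1|\le C(\zeta_t/\eta)^r+\sup_{t'\ge\eta t}|m_{t'}-1|\to0 .
\]
By eq.(\ref{hit}) the probability of this event tends to $Q(y/(1-\eta))$. The probability of $(1-\eta)t<T\le t$ tends to $Q(y)-Q(y/(1-\eta))$. As $u_t$ is bounded and $\eta$ is arbitrary, we obtain
\begin{equation}\label{front}
u_t(z_t)\to Q(y).
\end{equation}

Now let $\Delta_t=(u_t-m_t)+(1-Q_t)$. By eq.(\ref{front}) and compactness of the range of $y$, $\Delta_t\to0$ uniformly on the set $\eta t\le H\le t/\eta$. The measure of this set is $O(\bar\nu(t))$. By eq.(\ref{low}) and $1-Q(y)\le Cy^{\alpha+1}$, we have $|\Delta_t|\le C\min(1,(H/t)^r)$ everywhere. Hence, by eq.(\ref{kar}), the region $H<\eta t$ contributes at most $C\eta^r\bar\nu(\eta t)$ to $\int|\Delta_t|d\nu$. The region $H>t/\eta$ contributes at most $C\bar\nu(t/\eta)$. Using eq.(\ref{rv}) we find
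\begin{equation}
\limsup_{t\to\infty}\frac1{\bar\nu(t)}\int|\Delta_t|\,d\nu\le C(\eta^{r-\alpha}+\eta^\alpha).
\end{equation}
Letting $\eta\to0$ we conclude that $\int|\Delta_t|d\nu=o(\varepsilon_t)$.

The constant $m_t$ is fixed by the conservation of probability. Integrating $\Delta_t$ we obtain $m_t-1=1-N_t+o(\varepsilon_t)$. Therefore
\begin{equation}
u_t-\frac{Q_t}{N_t}=\Delta_t+(1-N_t)\Big(1-\frac{Q_t}{N_t}\Big)+o(\varepsilon_t),
\end{equation}
where the last term is a constant. Since $Q_t/N_t\to1$ in $L^1(\nu)$, the right hand side is $o(\varepsilon_t)$ in $L^1(\nu)$. This is eq.(\ref{profile}) for the initial law $g\,d\nu$.

For a general $\mu$, eq.(\ref{two}) gives
\begin{equation}
\|\mu P_t-u_t\nu\|\le C\int\min\big(1,(H/t)^r\big)d\mu=\frac{Cr}{t^r}\int_0^ty^{r-1}\mu(H>y)\,dy=o(\varepsilon_t).
\end{equation}
The last step uses the condition on $\mu$, eq.(\ref{kar}) and $t^r\bar\nu(t)\to\infty$. So eq.(\ref{profile}) holds in general.

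It remains to show that $\|\nu_t-\nu\|\sim\varepsilon_t$. Since $Q_t\le1$, we have $\|\nu_t-\nu\|\le N_t^{-1}-1\sim\varepsilon_t$. On a compact set $K$ we have $Q_t=1-O(t^{-\alpha-1})$, so $\nu_t(K)-\nu(K)=(\nu(K)+o(1))\varepsilon_t$. As $\nu(K)$ can be arbitrarily close to $1$, the proof of eq.(\ref{main}) is complete.

As an example, take $n=3$, a positive definite quadratic $U$ and a constant magnetic field. The Tsallis distribution is normalizable for $1<q<11/9$. In this whole range the distance (\ref{main}) decays as $t^{-\alpha}$ with $\alpha=\frac1{q-1}-\frac92$, and the cut-off is $Q(3H/2t)$.

The formulas also hold for the momentum process without a field, with $\sigma=1$ and $\alpha=\ell-n>0$. In that case $k=H-H^{-1}$, so eq.(\ref{avg}) is true with $\hat\phi=\phi(H)$. The rest of the proof is unchanged, with $x$ omitted.

\section{Between the Tsallis and J\"uttner distributions}\label{s:between}

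We now replace eqs.(\ref{AU}) and (\ref{AF}) by the following conditions. Let $s>1$, $0<\gamma\le1$, $U\ge0$, and for large $|x|$ and $h$
\begin{equation}\label{AS}
U\asymp|x|^s,\qquad x\cdot\nabla U\ge cU,\qquad|x|\,|B|=o(U),\qquad-f'(h)\asymp h^{\gamma-1},
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. The J\"uttner distribution has $\gamma=1$. Put
\begin{equation}
\theta=\max\Big(1-\gamma,\frac1s\Big),\qquad\omega=\min\Big(1,\frac\gamma\theta\Big).
\end{equation}
\emph{For every $z$ and all large $t$ we have}
\begin{equation}\label{up}
\|\delta_zP_t-\nu\|\le e^{-ct^\omega},
\end{equation}
\emph{and if $\omega<1$ then also}
\begin{equation}\label{down}
\|\delta_zP_t-\nu\|\ge e^{-Ct^\omega}.
\end{equation}
\emph{In particular, the convergence is exponential if and only if $\gamma\ge\max(1/2,1/s)$.}

For the upper bound we use the following criterion (\cite{dmt,dfg}; see Theorem 1.2 of \cite{bcg}). Suppose that $V\ge1$ is smooth and $LV\le-\Theta(V)+b_01_K$, where $K$ is compact and $\Theta$ is positive, smooth, increasing and concave. Then $\|\delta_zP_t-\nu\|\le CV(z)/\Theta(y(t))$, where $\dot y=\Theta(y)$ and $y(0)=1$. For linear $\Theta$ the bound is $CV(z)e^{-ct}$. The criterion requires irreducibility, aperiodicity and that compact sets be petite. All three follow from eq.(\ref{minor}).

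As in \cite{wu}, we take the exponential of an energy term plus a virial term. Let $G=H^{\gamma-1}$, $\psi=H^{\gamma-1-\theta}$ and
\begin{equation}
\Psi=\frac a\gamma H^\gamma+\eta\,\psi W .
\end{equation}
For large $H$ we have $f'\le-c_1G$ with some $c_1>0$. The definition of $\theta$ and $\theta<1$ give
\begin{equation}
\psi|x|\le CG,\qquad\psi\le G^2,\qquad H^{-1}\le G\le1,\qquad G=o(\psi H).
\end{equation}
Moreover, $|\psi'|+|L\psi|\le CG\psi$, $|W|\le|x|p_0$, $p_0\le k+1$ and $U=H-p_0$. Inserting these bounds in eqs.(\ref{LH})--(\ref{DD}) we obtain
\begin{align*}
L(H^\gamma/\gamma)&\le-c_1G^2k+o(\psi H),&{\cal D}(H^\gamma/\gamma)&=G^2k,\\
L(\psi W)&\le-c\,\psi H+CG^2k+o(\psi H),&{\cal D}(\psi W)&\le CG^2k+o(\psi H).
\end{align*}
Hence, for $0<\eta\le1$,
\begin{equation}
e^{-\Psi}Le^\Psi=L\Psi+{\cal D}(\Psi)\le(-ac_1+2a^2+C\eta)G^2k-c\eta\,\psi H+o(\psi H).
\end{equation}
We choose $a=c_1/4$ and $\eta$ so small that the bracket is negative. Since $|\psi W|\le CH^\gamma$, we can also ensure that $\Psi\asymp H^\gamma$ for large $H$. A multiple $V\ge1$ of $e^\Psi$ then satisfies $LV\le-cH^{\gamma-\theta}V$ outside a compact set. If $\gamma\ge\theta$, the criterion applies with a linear $\Theta$. If $\gamma<\theta$, it applies with $\Theta(y)=cy(A+\ln y)^{1-\theta/\gamma}$, which is increasing and concave for large $A$. In this case $\ln y(t)\asymp t^{\gamma/\theta}$. This proves eq.(\ref{up}).

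For the lower bound we compare tails, as in \cite{hairer}. From $F(h)\ge e^{-Ch^\gamma}$ we have, for large $R$ and $h$,
\begin{equation}
\nu(|x|>R)\ge e^{-CR^{s\gamma}},\qquad\nu(H>h)\ge e^{-C_0h^\gamma}.
\end{equation}
The particle is slower than light. If it starts at $x_0$, then
\begin{equation}\label{causal}
\|\delta_zP_t-\nu\|\ge\nu(|x|>|x_0|+t).
\end{equation}
This proves eq.(\ref{down}) when $\omega=s\gamma$.

In the remaining case $\gamma<1/2$ and $\omega=\gamma/(1-\gamma)$. Take $V=\exp(2C_0H^\gamma)$. By eq.(\ref{LH}), $LV\le CH^{2\gamma-1}V\le\Theta(V)$, where now $\Theta(y)=Cy(A+\ln y)^{2-1/\gamma}$ is again increasing and concave. Stop the process at a high energy level. By Jensen's inequality the mean $y(t)$ of $V$ satisfies $y(t)\le V(z)+\int_0^t\Theta(y(t'))dt'$. Comparing with $\dot y=\Theta(y)$ and removing the stopping by Fatou's lemma, we obtain $E[V(Z_t)]\le\exp(C_1t^\omega)$ for large $t$. Define $h$ by $C_0h^\gamma=C_1t^\omega+\ln2$. Markov's inequality gives $\Pr(H(Z_t)>h)\le\frac12e^{-C_0h^\gamma}$. Hence the distance from $\nu$ is at least $\frac12e^{-C_0h^\gamma}=\frac14e^{-C_1t^\omega}$, which completes the proof of eq.(\ref{down}).

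\section{Discussion}

Equation (\ref{profile}) describes how the Tsallis spectrum is built up. In physical units the power law is established below the energy $\frac12\sigma mc^2\kappa^2t$. The spectrum near this energy is given by
\begin{equation}
\lim_{t\to\infty}\frac{\Pr(H(Z_t)>y\sigma t)}{\nu(H>\sigma t)}=\alpha\int_y^\infty Q(u)\,u^{-\alpha-1}du ,\qquad y>0 .
\end{equation}
The limit does not depend on the initial point or on the magnetic field, and the potential enters it only through $s$. The function $Q$ is the one found in \cite{kb} for a one-dimensional reversible diffusion. Here it is derived, with an error estimate in total variation, for a degenerate and irreversible process in $2n$ dimensions. For comparison, the criterion of \cite{dfg} applied to eq.(\ref{lyap}) gives only the bound $O(t^{-\alpha+\eta})$ for each $\eta>0$.

The results of sec.\ref{s:between} can be combined with Haba's consistency test for the master equation. In the absence of a field, eq.(95) of \cite{haba} requires $p_0^3\ge c|p|^2(3+p_0f'(p_0))^2$. For the drags (\ref{AS}) this is possible only if $\gamma\le1/2$, whereas exponential relaxation needs $\gamma\ge1/2$. Thus, in this family, only the equilibria of the type $\exp(-b\sqrt H)$ can both pass the test and relax exponentially. They do relax exponentially precisely when $s\ge2$.

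Finally, the restriction on the growth of the potential in sec.\ref{s:tsallis} cannot be dropped. If $U\asymp|x|^s$ with $s<1$, the Tsallis distribution has $\nu(|x|>R)\asymp R^{-s\alpha}$. The causal bound (\ref{causal}) then gives a distance at least of order $t^{-s\alpha}$, so eq.(\ref{main}) is false. At $s=1$ the period of oscillation is comparable to the time of energy diffusion, and the correction $\psi W$ in eq.(\ref{avg}) is no longer small. We have not determined the asymptotics for $s\le1$, nor the constants in the exponents of eqs.(\ref{up}) and (\ref{down}).

\end{document}
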